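# Sticky diffusions on star graphs with time-dependent stickiness: sharp uniqueness, time change and an Itô–Krylov formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berry and Colantoni proved a time-change representation, a stochastic differential equation and an Itô formula for time-homogeneous sticky diffusions on a finite star graph. We extend their theorem to arbitrary spinning measures, Borel time-dependent coefficients, Sobolev test functions, and a Borel time-dependent stickiness $\eta\ge0$ that may vanish. In this setting existence and uniqueness can both fail. For lower semicontinuous $\eta$ we prove existence and give a necessary and sufficient condition for uniqueness in law. A concave modulus of continuity $\omega$ for $\eta$ guarantees uniqueness if and only if $\int_0^1h^{-3/4}\omega(h)^{-1/2}dh=\infty$.

## 1. Introduction

### 1.1 Known results

Berry and Colantoni [BC] consider a finite star graph, bounded continuous time-independent coefficients, and a constant stickiness $\eta>0$. They show that the diffusion is a time change of a nonsticky one, derive the equation for its radial part, and extend the Itô formula of Freidlin and Sheu [FS] to it, for $C_b^{1,2}$ functions. The strongest related results known to us are the following.

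* Anagnostakis [A] extends the time-change representation to regular diffusions on a finite star with general scale functions and speed measures.
* Touhami [T], building on [IKPY, KY], allows an arbitrary spinning measure and proves the time-change representation, existence and uniqueness in law. In both [A] and [T] the process is time-homogeneous and the stickiness is constant.
* Martinez and Ohavi [MO] prove well-posedness for nonsticky diffusions on a finite star, with data that are Lipschitz in time, space and local time. The preprint [O] addresses existence in the nonsticky case with Borel coefficients.
* On a half-line, the theory of Stroock and Varadhan [SV1] covers time-dependent data with a continuous diffusion coefficient. It gives uniqueness when the stickiness is identically zero, or strictly positive and locally Lipschitz.

When the data depend on time, the sticky clock is no longer an explicit functional of a nonsticky diffusion, so the method of [BC, A, T] does not give well-posedness. We replace it with an energy inequality.

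### 1.2 Setting

Let $\mathbb S$ be the unit circle. View $\Gamma=\mathbb R^2$ as the union of the rays $\{r\theta:r\ge0\}$, $\theta\in\mathbb S$, joined at the vertex $0$. A path is *tree-continuous* if it is continuous and its direction is constant on each interval where it avoids $0$. For a process $X$ write
$$R=|X|,\qquad \Theta=X/R,\qquad R^B=R\,1_B(\Theta).$$
Functions of $\Theta_t$ are taken to be $0$ when $X_t=0$.

Fix $0<\lambda\le1\le\Lambda$. The data are Borel, are defined for all $t\in\mathbb R$, and satisfy the following conditions.

* For $x\ne0$, $\lambda\le\sigma^2(t,x)\le\Lambda$ and $|b(t,x)|\le\Lambda(1+|x|)$. We set $\sigma(t,0)=b(t,0)=0$.
* The spinning measures are $\nu_t(d\theta)=\rho(t,\theta)\nu(d\theta)$, where $\nu$ and all $\nu_t$ are probability measures on $\mathbb S$, $\lambda\le\rho\le\Lambda$, and $\rho$ is $\Lambda$-Lipschitz in $t$.
* The stickiness is a function $\eta:\mathbb R\to[0,\Lambda]$. We write $Z=\{\eta=0\}$.

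A *solution from* $(s,x)$ consists of a tree-continuous adapted process $X$ with $X_s=x$, a continuous nondecreasing adapted process $\ell$ with $\ell_s=0$ that increases only on $\{X=0\}$, and a Brownian motion $W$, such that for $t\ge s$
$$dR^B_t=1_B(\Theta_t)\big[\sigma(t,X_t)dW_t+b(t,X_t)dt\big]+\nu_t(B)\,d\ell_t\quad\text{for each Borel }B\subset\mathbb S,\tag{1}$$
$$1_{\{X_t=0\}}dt=\eta(t)\,d\ell_t.\tag{2}$$
The system is *well posed* if from every $(s,x)$ there is a solution and the law of $X$ is unique.

For measures on the time axis put
$$U\kappa(t)=\int|t-u|^{-1/2}\kappa(du),\qquad \mathcal E(\kappa,\kappa')=\int U\kappa\,d\kappa',\qquad\mathcal E(\kappa)=\mathcal E(\kappa,\kappa).$$
The Riesz capacity $\operatorname{Cap}(G)$ of a Borel set is the supremum of $1/\mathcal E(\kappa)$ over probability measures with compact support in $G$. Sets of capacity zero are *polar*, and "q.e." means outside a polar set. A function is *quasi-continuous* if it is continuous after removing open sets of arbitrarily small capacity.

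Let $\mathcal Q$ be the set of Borel quasi-continuous $\phi:\mathbb R\to[0,1]$ with $\phi/\eta\in L^1_{\rm loc}$, where $0/0=0$ and $c/0=\infty$ for $c>0$. We use two conditions, both depending on $\eta$ alone.

**(Ex)** Some $\phi\in\mathcal Q$ is positive q.e. on $\{\eta>0\}$.

**(Un)** Every $\phi\in\mathcal Q$ vanishes q.e. on $\{\eta=0\}$.

They are capacitary analogues of the Engelbert–Schmidt conditions [ES].

### 1.3 Results

**Theorem 1.** Let $\sigma,b,\nu_t$ be any data as above.

(a) Under (Ex) there is a solution from every $(s,x)$.

(b) Under (Un) uniqueness in law holds from every $(s,x)$.

(c) If (Ex) holds and (Un) fails, then uniqueness in law fails from some $(s,0)$.

(d) There is a Borel $\eta:\mathbb R\to(0,1]$ for which there is no solution from $(0,0)$.

**Theorem 2.** Let $\sigma,b,\nu_t$ be any data as above.

(a) If $\eta$ is lower semicontinuous, solutions exist, and the system is well posed if and only if (Un) holds.

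(b) If $1/\eta\in L^1_{\rm loc}$, solutions exist, and the system is well posed if and only if $Z$ is polar.

(c) Let $\omega\not\equiv0$ be continuous, concave and nondecreasing on $[0,\infty)$, with $\omega(0)=0$. The system is well posed for every $\eta$ satisfying $|\eta(t)-\eta(u)|\le\omega(|t-u|)$ if and only if
$$\int_0^1\frac{dh}{h^{3/4}\,\omega(h)^{1/2}}=\infty .$$

Thus every $\frac12$-Hölder $\eta\geq 0$, including $\eta\equiv0$, gives a well-posed system, and no smaller exponent suffices. A modulus equal to $\sqrt h\,\log^\beta(1/h)$ near $0$ suffices exactly when $\beta\le2$.

Let $W^{1,2}_2$ denote the space of functions of $(t,r)$ with $f,\partial_tf,\partial_rf,\partial_r^2f\in L^2$. Call a Borel $f:[s,T]\times\Gamma\to\mathbb R$ a *test function* if each $f_\theta(t,r)=f(t,r\theta)$ is continuous, $f(\cdot,0)$ is absolutely continuous, and
$$\sup_\theta\|f_\theta\|_{W^{1,2}_2((s,T)\times(0,m))}<\infty\quad\text{for every }m.$$
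The traces $\partial_rf_\theta(\cdot,0)$ lie in $H^{1/4}(s,T)$. Let $Df$ be the quasi-continuous version of $t\mapsto\int\partial_rf_\theta(t,0)\,\nu_t(d\theta)$.

**Theorem 3.** Let $(X,\ell,W)$ be any solution from $(s,x)$.

(a) The process $A_t=\int_s^t1_{\{X_u\ne0\}}du$ is a homeomorphism from $[s,\infty)$ onto $[0,\infty)$. Put $V=A^{-1}$, $Y=X\circ V$ and $L=\ell\circ V$. Then $Y$ spends no time at $0$, the pair $(Y,L)$ satisfies (1) with the data evaluated at time $V_u$, and
$$V_u=s+u+\int_0^u\eta(V_v)\,dL_v.\tag{3}$$

(b) Suppose $\sigma,b,\nu_t$ do not depend on $t$, so that $Y$ is the nonsticky diffusion. Under (Un), $V$ is adapted to the completed filtration of $Y$. If (Ex) holds and (Un) fails, there is a solution for which $V$ is not a function of $Y$.

(c) For every test function $f$, almost surely for all $t\in[s,T]$,
$$\begin{aligned}f(t,X_t)=f(s,x)&+\int_s^t1_{\{X_u\ne0\}}\big(\partial_t+\tfrac12\sigma^2\partial_r^2+b\,\partial_r\big)f(u,X_u)\,du\\&+\int_s^t(\sigma\,\partial_rf)(u,X_u)\,dW_u+\int_s^t\big(\eta(u)\,\partial_tf(u,0)+Df(u)\big)d\ell_u .\end{aligned}\tag{4}$$

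**What is new.** For the data of [BC], $\nu_t=\nu$ is finitely supported and $\eta$ is constant. By (4), our unique solution solves the martingale problem for their Feller generator, so it is their process [EK, Theorem 4.4.1]. Their main theorem then follows from (1), (2) and Theorem 3.

To our knowledge, the uniqueness criterion, the sharp modulus and the counterexamples are new even for Brownian motion on a half-line. Uniqueness on a general star with Borel time-dependent $\sigma$ appears to be new even for $\eta\equiv0$. The exponent $\frac12$ matches the threshold for drifts perturbed by symmetric $\frac12$-stable noise [TTW].

We keep the ellipticity assumption of [BC]. So we do not cover the degenerate autonomous edge dynamics allowed in [A, T], nor the local-time dependence in [MO]. We do not claim that (Ex) is necessary for existence.

## 2. Preliminaries

### 2.1 Potential theory

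We use the following standard facts; see [L, Chapters I–III] and [AH, Chapters 2 and 6]. Throughout, $j_n$ is a smooth probability density supported in $[-1/n,1/n]$.

**(P1)** $\mathcal E$ is an inner product on differences of finite measures of finite energy, and $\mathcal E(\kappa*j_n-\kappa)\to0$ for such $\kappa$. For every finite measure, $U\kappa<\infty$ q.e. The capacity is countably subadditive, and
$$\kappa(G)^2\le\mathcal E(1_G\kappa)\operatorname{Cap}(G).$$
In particular $|G|^{1/2}\le C\operatorname{Cap}(G)$. For intervals the two sides are comparable.

**(P2)** Every $\phi\in H^{1/4}(\mathbb R)$ has a quasi-continuous version $\tilde\phi$, unique q.e., and $\int|\tilde\phi|\,d\kappa\le C\|\phi\|_{H^{1/4}}\mathcal E(\kappa)^{1/2}$. Convergence in $H^{1/4}$ implies q.e. convergence of these versions along a subsequence.

**(P3)** Quasi-continuous functions are finely continuous q.e. [AH, §6.4]. That is, for q.e. $t$ and every $c>0$, the set $G=\{|\phi-\phi(t)|\ge c\}$ satisfies
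$$\sum_{k\ge0}2^{k/2}\operatorname{Cap}\big(G\cap[t-2^{-k},t+2^{-k}]\big)<\infty .$$
By (P1), $G$ then has Lebesgue density $0$ at $t$.

Tietze's theorem and (P1) also give:

**(P4)** If $\phi:\mathbb R\to[0,1]$ is quasi-continuous and $\varepsilon>0$, there is a continuous $\phi_\varepsilon:\mathbb R\to[0,1]$ with $\int|\phi-\phi_\varepsilon|\,d\kappa\le\varepsilon\,\mathcal E(\kappa)^{1/2}$ for all $\kappa$.

### 2.2 The martingale formulation

Up to enlarging the probability space, (1) says that each
$$M^B=R^B-R^B_s-\int 1_B(\Theta)\,b\,dt-\int\nu_t(B)\,d\ell$$
is a martingale with bracket $\int1_B(\Theta)\sigma^2dt$. Indeed, put $M=M^{\mathbb S}=M^B+M^{B^c}$. The brackets force $\langle M^B,M^{B^c}\rangle=0$, so $dM^B=1_B(\Theta)dM$. One then takes $dW=1_{\{X\ne0\}}\sigma^{-1}dM+1_{\{X=0\}}dW'$, with $W'$ an independent Brownian motion.

By the monotone class theorem it suffices to consider $B$ in a countable generating algebra. So being a solution is a countably determined property of the law of $(X,\ell)$ on $C([s,\infty);\mathbb R^3)$. It is preserved by mixtures and by conditioning at stopping times, as in [SV2, §§6.1–6.2]. Also, $\ell=\int1_{\{R=0\}}dR$ is determined by $X$ and adapted to its completed filtration.

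With $A$ as in Theorem 3, we have $\langle M\rangle\le\Lambda A$ and $|b|dt\le\Lambda(1+R)dA$. Skorokhod's reflection lemma and Gronwall's lemma give
$$\sup_{u\le t}R_u+\ell_t\le C\Big(1+|x|+\sup_{u\le t}|M_u|\Big)e^{CA_t}.\tag{5}$$

### 2.3 Reduction to $b=0$ and $\rho=1$

Let $h(t,\theta)$ be bounded, Borel and uniformly Lipschitz in $t$. Then (1) implies
$$d\big(h(t,\Theta_t)R_t\big)=R_t\,\partial_th\,dt+h\,(\sigma dW+b\,dt)+\Big(\int h(t,\theta)\,\nu_t(d\theta)\Big)d\ell_t .$$
For $h$ independent of $t$ this follows by linearity and bounded convergence. For $h$ piecewise linear in $t$ it follows from the product rule. The general case follows by piecewise linear interpolation, since a path visits only countably many rays.

Take $h=1_B/\rho$. Then $\hat X_t=X_t/\rho(t,\Theta_t)$ solves the system with the same $\ell$ and $\eta$, spinning measure $\nu$, and coefficients
$$\hat\sigma(t,y)=\sigma(t,\rho y)/\rho,\qquad \hat b(t,y)=\big(b(t,\rho y)-|y|\,\partial_t\rho\big)/\rho .$$
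These satisfy our hypotheses with other constants. The choice $h=1_B\rho$ inverts the transformation.

By (5), for each $T$ we have $\mathbb E\exp(c\sup_{[s,T]}R^2)<\infty$ for some $c>0$. Novikov's criterion on short intervals shows that the stochastic exponentials of $\pm\int 1_{\{X\neq0\}}b\,\sigma^{-2}dM$ are martingales. Girsanov's theorem therefore gives a bijection between solution laws with and without drift. Corresponding laws are equivalent on bounded time intervals.

**In Sections 3–6 we assume $b=0$ and $\nu_t=\nu$.**

## 3. A priori estimates

Let $X$ and $\ell$ have the path properties in the definition of a solution from $(s,x)$. Call the pair *admissible* if there is a progressive process $\alpha$ with
$$\lambda1_{\{X\ne0\}}\le\alpha\le\Lambda1_{\{X\ne0\}}$$
such that each $R^B-\nu(B)\ell$ is a martingale with bracket $\int1_B(\Theta)\alpha\,dt$. Equation (2) is not assumed. Put
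$$p(t)=\mathbb P(X_t=0),\qquad\mu(dt)=\mathbb E[d\ell_t].$$
The measure $\mu$ has no atoms, and $\mu([s,T])\le C\sqrt{T-s}$ by Skorokhod's lemma.

Let $\bar\nu=\nu+\delta_{x/|x|}$ if $x\neq 0$, and $\bar\nu=\nu$ if $x=0$. If $\bar\nu(B)=0$, then $R^B$ is a nonnegative martingale started at $0$, so $R^B\equiv0$. Write $dz=dt\,\bar\nu(d\theta)\,dr$ on $Q_T=(s,T)\times\mathbb S\times(0,\infty)$.

**Lemma 4.** For an admissible pair and every bounded Borel set $G$,
$$\mathcal E(1_G\mu)\le C\mu(G),\qquad\mu(G)\le C\operatorname{Cap}(G).$$
If $x=0$, then also $1-p(t)\le C\int_s^t(t-u)^{-1/2}\mu(du)$ for all $t\ge s$. Here $C=C(\lambda,\Lambda)$.

*Proof.* Fix $t$ and let $F(u,r)=\operatorname{erf}\big(r/\sqrt{2a(t-u)}\big)$. Then $\partial_uF+\frac a2\partial_r^2F=0$, $\partial^2_rF\le0$ for $r\ge0$, and $F(u,0)=0$. For $t'<t$, Itô's formula gives
$$\mathbb EF(t',R_{t'})=F(s,|x|)+\frac12\mathbb E\int_s^{t'}(\alpha_u-a)1_{\{R_u>0\}}\partial_r^2F\,du+\sqrt{\frac2{\pi a}}\int_s^{t'}\frac{\mu(du)}{\sqrt{t-u}}.$$
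For $a=\lambda$ the middle term is nonpositive, and Fatou's lemma as $t'\uparrow t$ gives the last assertion.

For $a=\Lambda$ the middle term is nonnegative, so $\int_s^t(t-u)^{-1/2}\mu(du)\le C$. Integrating over $t\in G$ against $\mu$ and using symmetry gives $\mathcal E(1_G\mu)\le C\mu(G)$. The capacity bound follows from (P1). ∎

Part (a) of the next lemma is an estimate of Krylov's type [K], with a constant independent of $\nu$. Part (b) is the energy inequality.

**Lemma 5.** (a) For an admissible pair there is $q\in L^2(Q_T,dz)$, with $\|q\|_2\le C(\lambda,\Lambda,T-s,|x|)$, such that for all Borel $g\ge0$
$$\mathbb E\int_s^Tg(t,X_t)1_{\{X_t\ne0\}}dt=\int_{Q_T}gq\,dz .$$

(b) If two admissible pairs start from $(s,0)$ and have $\alpha^i_t=\sigma^2(t,X^i_t)$ for $i=1,2$, then
$$\int_{Q_T}\sigma^2(q^1-q^2)^2dz+2\int_s^T(p^1-p^2)\,d(\mu^1-\mu^2)\le0.\tag{6}$$

*Proof.* Let $g_\varepsilon$ be the centred Gaussian density of variance $\varepsilon$ and let $h_\varepsilon=|\cdot|*g_\varepsilon$. For $r,y\ge0$ put
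$$H_\varepsilon(r,y)=\tfrac12\big[h_\varepsilon(r+y)-h_\varepsilon(r-y)\big],\qquad k_\varepsilon(r,y)=g_\varepsilon(r-y)-g_\varepsilon(r+y).$$
Here $k_\varepsilon\ge0$ is the kernel of the Dirichlet heat semigroup $P_\varepsilon$ on $(0,\infty)$, and it vanishes when $ry=0$. The function $H_\varepsilon$ is symmetric, satisfies $0\le H_\varepsilon\le r\wedge y$, and tends to $r\wedge y$. Moreover
$$\partial_r^2H_\varepsilon=-k_\varepsilon,\qquad\partial_rH_\varepsilon(0,y)=h_\varepsilon'(y)\uparrow1_{\{y>0\}}\quad(\varepsilon\downarrow0).$$

Take independent realizations of admissible pairs $X^i$ and $X^j$, where $i=j$ is allowed. Let $S=R^{i,B}$ and $S'=R^{j,B}$. Itô's formula and independence give
$$\begin{aligned}&\mathbb EH_\varepsilon(S_T,S'_T)+\frac12\mathbb E\int_s^T(\alpha^i_t+\alpha^j_t)k_\varepsilon(S_t,S'_t)\,dt\\&\quad=H_\varepsilon(S_s,S'_s)+\nu(B)\Big[\int_s^T\mathbb Eh'_\varepsilon(S'_t)\,\mu^i(dt)+\int_s^T\mathbb Eh'_\varepsilon(S_t)\,\mu^j(dt)\Big].\end{aligned}\tag{7}$$

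(a) Take $i=j$, and let $m_t$ be the law of $S_t$ restricted to $(0,\infty)$. The left side of (7) is at least $\lambda\int_s^T\|P_{\varepsilon/2}m_t\|_2^2\,dt$. Let $\varepsilon\to0$. By weak compactness, $m_t(dr)dt$ has a density $q^B$ with
$$\lambda\|q^B\|^2_{L^2(dt\,dr)}\le R^B_s+2\nu(B)\int_s^T\mathbb P(R^B_t>0)\,\mu(dt).$$
Summing over the non-null cells of a finite Borel partition of $\mathbb S$ gives
$$\sum_B\frac{\|q^B\|^2_2}{\bar\nu(B)}\le\frac{|x|+2\mu([s,T])}{\lambda}.$$
By Cauchy–Schwarz, $\big|\mathbb E\int g1_{\{X\ne0\}}dt\big|\le C\|g\|_{L^2(dz)}$ whenever $g$ is constant in $\theta$ on each cell. Uniform approximation extends this to $g\in C_c(Q_T)$, and the Riesz representation theorem gives $q$.

(b) For a function $w$ on $Q_T$ write $w^B=\int_Bw\,d\nu$. This agrees with the notation $q^B$ above. As $\varepsilon\to0$,
$$\mathbb E\int_s^T\alpha^ik_\varepsilon(S,S')dt=\big\langle(\sigma^2q^i)^B,P_\varepsilon(q^j)^B\big\rangle\longrightarrow\big\langle(\sigma^2q^i)^B,(q^j)^B\big\rangle,$$
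with inner products in $L^2(dt\,dr)$. Also $\mathbb E(S_T\wedge S_T')=\int_0^\infty F^iF^jdr$, where $F^i(r)=\mathbb P(R^{i,B}_T>r)$.

Let $\Delta$ denote the difference between the indices $1$ and $2$. Pass to the limit in (7), multiply by $(-1)^{i+j}$, and sum over $i,j$. This gives
$$\|\Delta F\|^2_2+\big\langle(\sigma^2\Delta q)^B,(\Delta q)^B\big\rangle=2\nu(B)\int_s^T\Delta\mathbb P(R^B_t>0)\,\Delta\mu(dt).$$
Drop the first term, divide by $\nu(B)$, and sum over the non-null cells of a partition. We obtain
$$\big\langle\Pi(\sigma^2\Delta q),\Pi\Delta q\big\rangle_{L^2(dz)}\le-2\int_s^T\Delta p\,d\Delta\mu,$$
where $\Pi$ averages in $\theta$ over the cells. Along dyadic partitions $\Pi$ converges strongly to the identity, which proves (6). ∎

The measures $\mu^i$ may be singular, so (6) requires control of $p^i$ on Lebesgue-null sets.

**Lemma 6.** For an admissible pair and $\zeta\in C_c^\infty(s,T)$, the function $\zeta p$ is quasi-continuous.

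*Proof.* Fix a smooth $\psi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. The functions $p_k(t)=\mathbb E\psi(2^kR_t)$ are continuous and converge to $p(t)$ for every $t$. Put
$$d_k=\zeta\,(p_k-p_{k+1})=\zeta\,\mathbb E\chi(2^kR),$$
where $\chi(r)=\psi(r)-\psi(2r)$ is supported in $[\frac14,1]$. By Lemma 5(a), the numbers
$$\beta_k=\int_s^T\!\!\int_{2^{-k-2}}^{2^{-k}}\Big(\int q\,d\bar\nu\Big)^2dr\,dt$$
are summable. Itô's formula gives $\frac d{dt}\mathbb E\chi(2^kR_t)=\frac12 4^k\,\mathbb E[\alpha_t\chi''(2^kR_t)]$. Hence, by Cauchy–Schwarz,
$$2^k\|d_k\|_2^2+2^{-3k}\|d_k'\|_2^2\le C\beta_k .$$
Splitting the sum at $2^k=|\xi|^{1/2}$ shows that $\sum_{k\ge0}(2^k+2^{-3k}\xi^2)^{-1}\le C(1+|\xi|)^{-1/2}$. Another application of Cauchy–Schwarz gives
$$\int(1+|\xi|)^{1/2}\Big|\sum_{k=m}^n\hat d_k(\xi)\Big|^2d\xi\le C\sum_{k=m}^n\beta_k .$$
So the series $\sum d_k$ of continuous functions converges in $H^{1/4}$. It also converges everywhere to $\zeta(p_0-p)$. The claim follows from (P2). ∎

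## 4. Uniqueness and non-existence

For a solution, taking expectations in (2) gives $p\,dt=\eta\,\mu$. Hence $p=0$ a.e. on $Z$, and $\mu=(p/\eta)\,dt$ on $Z^c$. With Lemma 6 this shows that
$$\zeta p\in\mathcal Q\qquad\text{for all }\zeta\in C_c^\infty(s,\infty)\text{ with }0\le\zeta\le1.\tag{8}$$

**Proof of Theorem 1(b).** Take two solutions from $(s,0)$. By (8) and (Un), $p^1=p^2=0$ q.e. on $Z\cap(s,\infty)$. By Lemma 4, neither $\mu^i$ charges polar sets. Therefore
$$\int_s^T(p^1-p^2)\,d(\mu^1-\mu^2)=\int_{[s,T]\setminus Z}\frac{(p^1-p^2)^2}{\eta}\,dt\ge0 .$$
Now (6) gives $q^1=q^2$. So $X^1_t$ and $X^2_t$ have the same law for a.e. $t$, and by continuity for every $t$.

Next let $x\ne0$, and let $\tau$ be the hitting time of $0$. Until $\tau$, the process solves a one-dimensional equation with a bounded, uniformly elliptic Borel coefficient. Such equations are well posed [SV2, Exercise 7.3.3], so the law of the stopped process is unique [SV2, §6.1]. Given $\tau=u<\infty$, the future is a solution from $(u,0)$.

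Thus the one-dimensional marginals are unique from every starting point. The usual induction by conditioning [SV2, Theorem 6.2.3] gives uniqueness of all finite-dimensional distributions. ∎

**Proof of Theorem 1(d).** The construction is suggested by the perforated domains of [CM]. For $j\ge1$ and $n=4^j$ let
$$O_j=\bigcup_{k=0}^{n-1}\big(k/n,\ k/n+n^{-3/2}\big),\qquad\kappa_j=2^j1_{O_j}dt .$$
The probability measures $\kappa_j$ converge weakly to Lebesgue measure on $[0,1]$, and
$$\mathcal E(\kappa_j)\le Cn^{-1/4}+n^{-2}\sum_{k\ne k'}\big(2n/|k-k'|\big)^{1/2}\le C .$$
By (P4), $\int\phi\,d\kappa_j\to\int_0^1\phi\,dt$ for every quasi-continuous $\phi$ with values in $[0,1]$.

Define $1/\eta=1+\sum_j2^j1_{O_j}$ where the sum is finite, and $\eta=1$ elsewhere. The sum is finite a.e., because $|O_j|=2^{-j}$. Every $\phi\in\mathcal Q$ has $\sum_j\int\phi\,d\kappa_j<\infty$, so it vanishes a.e. on $[0,1]$.

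By (8), a solution from $(0,0)$ would have $p=0$ a.e. on $[0,1]$. Since $Z$ is empty, this gives $\mu([0,1])=0$. Then $\mathbb ER_t=\mu([0,t])=0$, so $p=1$ on $[0,1]$, a contradiction. ∎

## 5. Existence

We prove Theorem 1(a), keeping a parameter for use in Section 6. Assume (Ex). Let $\kappa$ be a finite measure of finite energy carried by a compact set $K\subset Z$. The choice $\kappa=0$, $K=\emptyset$ is allowed. Let $\kappa_n=\kappa*j_n$, with density $\dot\kappa_n$.

**Step 1: approximation.** Choose smooth functions $e_n>0$, constant outside a compact set, with
$$\|e_n-n\wedge\eta^{-1}\|_{L^2(-n,n)}\le1/n,$$
and put $\eta_n=1/(e_n+\dot\kappa_n)$. Each $\eta_n$ is bounded and Lipschitz, and:

* $\eta_n\to0$ in measure on bounded subsets of $Z$;
* $\phi/\eta_n\to\phi/\eta$ in $L^1_{\rm loc}$ for every $\phi\in\mathcal Q$ that vanishes near $K$.

For $y\ne0$ define $\sigma_n^{-2}(\cdot,y)=\sigma^{-2}(\cdot,y)*j_n$. Then $\lambda\le\sigma_n^2\le\Lambda$, and $\sigma_n^2\to\sigma^2$ $dz$-a.e.

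Let $Y$ be Walsh Brownian motion with spinning measure $\nu$, started at $x$, and let $L$ be its local time at $0$. It solves (1)–(2) with $\sigma=1_{\{y\ne0\}}$, $b=0$ and $\eta=0$; see [BPY, IKPY]. Pathwise Picard iteration gives an adapted solution of
$$V^n_u=s+\int_0^u\sigma_n^{-2}(V^n_v,Y_v)\,dv+\int_0^u\eta_n(V^n_v)\,dL_v .$$
Its inverse $\gamma^n$ is $\Lambda$-Lipschitz and consists of bounded stopping times. Put $X^n=Y\circ\gamma^n$ and $\ell^n=L\circ\gamma^n$.

We have $dt=\sigma_n^{-2}d\gamma^n+\eta_nd\ell^n$. The measure $d\gamma^n$ is carried by $\{X^n\ne0\}$, and $d\ell^n$ by $\{X^n=0\}$. Hence
$$d\gamma^n_t=\sigma_n^2(t,X^n_t)1_{\{X^n_t\ne0\}}dt,\qquad1_{\{X^n_t=0\}}dt=\eta_n(t)\,d\ell^n_t.\tag{9}$$
By optional sampling, $(X^n,\ell^n)$ is admissible.

**Step 2: an admissible limit.** Let $\mathcal K$ be the compact space of nondecreasing $\Lambda$-Lipschitz functions on $[s,\infty)$ that vanish at $s$. Let $\mathbb P_n$ be the law of $((Y,L),\gamma^n)$ on $C(\mathbb R_+;\mathbb R^3)\times\mathcal K$. Pass to a subsequence converging weakly to some $\mathbb P$.

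Call a measurable functional $F(w,\gamma)$ *good* if it is continuous in $\gamma$ for a.e. $w$ and is dominated by an integrable function of $w$. Good functionals belong to $L^1(\operatorname{Law}(Y,L);C(\mathcal K))$, where bounded continuous functionals are dense. The first marginal is fixed, so $\mathbb E_nF\to\mathbb EF$ for every good $F$. This is stable convergence [JM].

On this space put $X=Y\circ\gamma$ and $\ell=L\circ\gamma$. Then $X$ is tree-continuous, $d\ell$ is carried by $\{X=0\}$, and $d\gamma$ is carried by $\{X\ne0\}$. The functionals
$$N_t=R^B_t-\nu(B)\ell_t,\qquad N_t^2-\int_0^{\gamma_t}1_B(Y_u/|Y_u|)\,du$$
are good. So are their products with bounded continuous functions of the past of $(X,\ell,\gamma)$. They are therefore $\mathbb P$-martingales in the filtration of $(X,\ell,\gamma)$.

For $0\le g\in C_c(Q_T)$, the functionals $\int g(t,X_t)d\gamma_t$ and $\int g(t,X_t)dt$ are good. Thus the inequality $\int g\,d\gamma\ge\lambda\int g\,dt$ passes to the limit. Hence $(X,\ell)$ is admissible under $\mathbb P$, with $\alpha=\dot\gamma$. Lemmas 4 and 5(a) now apply to $\mathbb P$ and to all $\mathbb P_n$, with common constants.

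**Step 3: equation (1).** For $g$ as above and bounded continuous $a$, (9) and Lemma 5(a) give
$$\mathbb E\Big|\int g\,(\dot\gamma-a)\,dt\Big|=\lim_n\mathbb E_n\Big|\int g\,(\sigma_n^2-a)\,dt\Big|\le C\|g(\sigma^2-a)\|_{L^2(dz)},$$
where the functions are evaluated at $(t,X_t)$. Let $a\to\sigma^2$ in $L^2_{\rm loc}(dz)$ and use Lemma 5(a) under $\mathbb P$. We get $\dot\gamma_t=\sigma^2(t,X_t)$ a.e., which proves (1).

**Step 4: equation (2).** For $c\in L^1(s,T)$ and quasi-continuous $\phi$ with values in $[0,1]$, let
$$F=\Big|\int_s^Tc(t)1_{\{X_t=0\}}dt-\int_s^T\phi\,d\ell\Big| .$$
We claim that $\mathbb E_nF\to\mathbb EF$. Truncate $c$, replace $1_{\{X=0\}}$ by $\psi(R/\varepsilon)$ with $\psi$ from Lemma 6, and replace $\phi$ by $\phi_\varepsilon$ from (P4). The resulting functional is good. By Lemmas 5(a) and 4, the expected errors can be made small uniformly over $\mathbb P_n$ and $\mathbb P$. This proves the claim.

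First take $c=1_Z$ and $\phi=0$. By (9), for every $\delta>0$,
$$\mathbb E_nF\le\delta\,\mathbb E_n\ell_T+\big|Z\cap[s,T]\cap\{\eta_n>\delta\}\big| .$$
So $\mathbb EF=0$, and (2) holds on $Z$.

Next take $\phi\in\mathcal Q$ vanishing near $K$, and $c=\phi/\eta$. By (9), $\mathbb E_nF\le\|\phi/\eta-\phi/\eta_n\|_{L^1(s,T)}\to0$. Since $T$ is arbitrary,
$$\phi\,d\ell=(\phi/\eta)\,1_{\{X=0\}}\,dt\qquad\mathbb P\text{-a.s.}\tag{10}$$
Apply this to the function $\phi_*$ given by (Ex), multiplied by continuous cutoffs that vanish near $K$ and increase to $1_{K^c}$. It follows that (2) holds on $\{\phi_*>0\}\setminus Z$. The rest of $Z^c$ is polar, so it is null for $dt$ and, by Lemma 4, a.s. null for $d\ell$. Thus $\mathbb P$ is a solution. ∎

## 6. Non-uniqueness

**Proof of Theorem 1(c).** Since (Un) fails, there are $\phi\in\mathcal Q$ and $c>0$ such that $D=Z\cap\{\phi>2c\}$ is not polar. The set $D$ is Lebesgue-null because $\phi/\eta\in L^1_{\rm loc}$. By (10), the solution constructed with $\kappa=0$, $K=\emptyset$ has $\mu(D)=0$, from any starting point. We construct a solution with $\mu(D)>0$.

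Let $G=\{\phi\le c\}$, so that $1_{G^c}/\eta\in L^1_{\rm loc}$. For a compact interval $J$ and $t\in J$ put
$$\Psi_J(t)=\int_{J\setminus G}\frac{du}{\eta(u)|t-u|^{1/2}}+\sum_{k:\,2^{-k}\le2|J|}2^{k/2}\operatorname{Cap}\big(G\cap[t-2^{-k},t+2^{-k}]\big).$$
This is a Borel function, since by (P1) each capacity is continuous in $t$. By (P1) and (P3), for q.e. $t\in D$ we have $\Psi_J(t)\to0$ as $J$ shrinks to $t$.

Fix $\delta>0$, to be chosen in terms of $\lambda$ and $\Lambda$ only. By countable subadditivity there is an interval $J=[s,T]$ with rational endpoints such that $\{t\in D\cap(s,T):\Psi_J(t)\le\delta\}$ is not polar. This set contains a compact $K$ carrying a probability measure $\kappa_0$ of finite energy.

Run the construction of Section 5 from $(s,0)$ with $\kappa=\varepsilon\kappa_0$. Let $p_n$ and $\mu_n$ be associated with $\mathbb P_n$, with $\mu_n$ restricted to $J$. By (9), $\mu_n=p_n(e_n+\dot\kappa_n)dt$ on $J$. Let $K_h$ be the closed $h$-neighbourhood of $K$. For large $n$, Lemma 4 gives
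$$\mu_n(K_{1/n})\ge\int p_n\,d\kappa_n\ge\varepsilon-C\mathcal E(\mu_n,\kappa_n)=\varepsilon-C\mathcal E(\mu_n,\kappa)+o(1).$$
The last step uses $\sup_n\mathcal E(\mu_n)<\infty$ and $\mathcal E(\kappa_n-\kappa)\to0$.

To bound $\mathcal E(\mu_n,\kappa)$, note that
$$\mu_n\le1_G\mu_n+1_{J\setminus G}\,\eta^{-1}dt+\kappa_n+1_J\,|e_n-n\wedge\eta^{-1}|\,dt .$$
Splitting $J$ into dyadic shells around $t$ and using the capacity bound of Lemma 4 gives $U(1_G\mu_n)(t)\le C\Psi_J(t)$. The potential of the second measure is at most $\Psi_J$. The energy of the last measure tends to $0$ by Young's inequality. Since $\Psi_J\le\delta$ on $K$, we obtain
$$\liminf_n\mu_n(K_{1/n})\ge\varepsilon-C\delta\varepsilon-C\varepsilon^2\mathcal E(\kappa_0),\qquad C=C(\lambda,\Lambda).$$

Choose $\delta$, and then $\varepsilon$, so that the right side is at least $\varepsilon/2$. The measures $\mu_n$ converge weakly on $J$ to the measure $\mu$ of the limit solution. Hence $\mu(K_h)\ge\varepsilon/2$ for all $h>0$, and so $\mu(K)\ge\varepsilon/2$.

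Since $\mu([s,t])=\mathbb ER_t$, the two solutions from $(s,0)$ have different laws. ∎

## 7. Proof of Theorem 2

(a) The function $\phi(t)=1\wedge\inf_u(\eta(u)+|t-u|)$ is continuous, is at most $\eta$, and is positive on $\{\eta>0\}$. So (Ex) holds, and Theorem 1 applies.

(b) Here $1\in\mathcal Q$. So (Ex) holds, and (Un) holds exactly when $Z$ is polar.

(c) Put $\omega_k=\omega(2^{-k})$. The integral is finite if and only if
$$\Sigma:=\sum_{k\ge0}2^{-k/4}\omega_k^{-1/2}<\infty .$$
By (a), it suffices to show that $\Sigma<\infty$ if and only if (Un) fails for some $\eta$ with modulus $\omega$.

*Suppose (Un) fails for such an $\eta$.* Take $\phi,c,D,G$ as in Section 6. By (P3), $G$ has density $0$ at q.e. point of $D$. So there are $k_0$ and a compact non-polar $K\subset D$ with the following property: for $k\ge k_0$, every dyadic interval $I$ of length $2^{-k}$ that meets $K$ satisfies $|I\setminus G|\ge|I|/2$.

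Let $N_k$ be the number of these intervals and $S_k$ their union. The sets $S_k$ decrease, and $\eta\le\omega_k$ on $S_k$. With $d_k=\omega_k^{-1}-\omega_{k-1}^{-1}\ge0$, this gives $1/\eta\ge\sum_{k>k_0}d_k1_{S_k}$. Integrating over $S_{k_0}\setminus G$ yields
$$\sum_{k>k_0}d_k2^{-k}N_k<\infty .$$

Let $\kappa$ be a probability measure on $K$ of finite energy. We have $\sum_k2^{k/2}\sum_{|I|=2^{-k}}1_I(t)1_I(u)\le C|t-u|^{-1/2}$, and $\sum_{|I|=2^{-k}}\kappa(I)^2\ge1/N_k$, where $I$ runs over dyadic intervals. Hence
$$\sum_{k>k_0}2^{k/2}/N_k\le C\mathcal E(\kappa)<\infty .$$
By Cauchy–Schwarz, the last two displays give $\sum2^{-k/4}\sqrt{d_k}<\infty$. Finally $\omega_k^{-1/2}\le\omega_{k_0}^{-1/2}+\sum_{k_0<j\le k}\sqrt{d_j}$. Multiplying by $2^{-k/4}$ and summing gives $\Sigma<\infty$.

*Suppose $\Sigma<\infty$.* Put $a_k=2^{3k/4}(\omega_k/\omega_0)^{1/2}$. Concavity and monotonicity give $1\le a_{k+1}/a_k\le2$. So $N_k=2^{\lfloor\log_2a_k\rfloor}$ satisfies $N_0=1$ and $N_{k}/N_{k-1}\in\{1,2\}$.

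Let $K$ be the compact set of sums $\sum_{k\ge1}\xi_k2^{-k}$, where $\xi_k\in\{0,1\}$ if $N_k=2N_{k-1}$, and $\xi_k=0$ otherwise. Let $\kappa$ be the law of this sum when the free digits are independent and fair. Any interval of length $2^{-k}$ has $\kappa$-mass at most $C/N_k$. Thus
$$U\kappa\le C\sum_k2^{k/2}/N_k\le C'\Sigma,$$
and $K$ is not polar.

Put $\eta(t)=1\wedge\omega(\operatorname{dist}(t,K))$. This function has modulus $\omega$ and zero set $K$. The set $K$ is covered by $N_k$ intervals of length $2^{-k}$. Hence $|K|=0$, and
$$\int_{\{\operatorname{dist}(t,K)\le1\}}\frac{dt}{\omega(\operatorname{dist}(t,K))}\le\sum_{k\ge0}\frac{3N_k2^{-k}}{\omega_{k+1}}\le C\Sigma<\infty .$$
So $1\in\mathcal Q$, and (Un) fails. ∎

## 8. Proof of Theorem 3

In this section $b$ and $\nu_t$ are general.

**(a)** If $A$ were constant on an interval, then $X$ would vanish there. By (1), $\ell$ would be constant there, contradicting (2). So $A$ is strictly increasing. By (2),
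$$t-s=A_t+\int_s^t\eta\,d\ell .\tag{11}$$
On $\{A_\infty<\infty\}$ the martingale $M$ has finite bracket, so its paths are a.s. bounded. By (5), $\ell$ is then bounded, contradicting (11). Thus $A_\infty=\infty$.

Setting $t=V_u$ in (11) gives (3). Also $\int1_{\{Y=0\}}du=\int1_{\{X=0\}}dA=0$. By Lévy's theorem, $\big(\int1_{\{X\ne0\}}dW\big)\circ V$ is a Brownian motion in the time-changed filtration. Since $\sigma$ and $b$ vanish at $0$, changing time in (1) gives the stated equation.

**(b)** The nonsticky system is well posed by Theorem 2 with $\eta\equiv0$. Conversely to (a), let $(Y,L)$ be a nonsticky solution in some filtration, and let $V$ be an adapted continuous solution of (3). The computation leading to (9) shows that $(Y,L)\circ V^{-1}$ solves (1)–(2), with $A=V^{-1}$. Under (Un), all such $V$ therefore have the same law.

We now combine the Yamada–Watanabe coupling [YW] with the classical device of taking the maximum of two solutions (cf. [LG]). Consider the conditional law of the future of $Y$ after time $u$, given $(Y,V)|_{[0,u]}$, and also given $Y|_{[0,u]}$. Both are nonsticky solutions from $Y_u$, so they coincide. Hence the conditional law of $V|_{[0,u]}$ given all of $Y$ depends only on $Y|_{[0,u]}$.

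Let $V'$ be a copy of $V$ that is conditionally independent of $V$ given $Y$. The same property then holds for $(V,V')$. So $Y$ remains a solution in the filtration of $(Y,V,V')$. Since $V'-V$ is continuous and of finite variation,
$$d(V\vee V')=dV+1_{\{V'>V\}}\,d(V'-V)=du+\eta(V\vee V')\,dL .$$
Thus $V\vee V'$ has the same law as $V$ and $V'$, which forces $V=V'$. The conditional law of $V|_{[0,u]}$ given $Y|_{[0,u]}$ is therefore a point mass, and $V$ is adapted.

If (Ex) holds and (Un) fails, take the equal mixture of two distinct solution laws from Theorem 1(c). The process $Y$ has the same law under both. If $V$ were a function of $Y$ under the mixture, the two laws would coincide.

**(c)** Stop when $R$ reaches a level $m>|x|$, and put $\mathcal W=W^{1,2}_2((s,T)\times(0,m))$. By [LSU, Chapter II, Lemmas 3.3 and 3.4], for $F\in\mathcal W$,
$$\|F\|_\infty+\|\partial_rF\|_{L^4}+\|\partial_rF(\cdot,0)\|_{H^{1/4}(s,T)}\le C\|F\|_{\mathcal W}.\tag{12}$$
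Multiplication by $\rho(\cdot,\theta)$ is bounded on $H^{1/4}(s,T)$, uniformly in $\theta$. So $Df$ is well defined, and $\|Df\|_{H^{1/4}}\le C\int\|f_\theta\|_{\mathcal W}\,\nu(d\theta)$.

Call $f$ *elementary* if $f_\theta$ equals a smooth function $f_B$ on each cell $B$ of a finite Borel partition of $\mathbb S$. With $g=f(\cdot,0)$, we then have
$$f(t,X_t)=g(t)+\sum_B\big(f_B(t,R^B_t)-g(t)\big).$$
The classical Itô formula, together with (1) and (2), gives (4) for elementary $f$.

A general test function has elementary approximations $f^n$ such that $f^n\to f$ in $L^4(\bar\nu;\mathcal W)$ and $f^n(\cdot,0)\to g$ in $W^{1,1}(s,T)$. They are obtained in three steps, each of which keeps a common value at the vertex.

1. Average $f_\theta$ with respect to $\bar\nu$ over the cells of a fine dyadic partition, using any fixed $f_\theta$ on null cells. These averages converge by the martingale convergence theorem.
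2. Reflect at $t=s$ and $t=T$, and mollify in $t$.
3. Write $f_B(t,r)=f_B(t,0)+r\,\partial_rf_B(t,0)+\int_0^r(r-y)\,\partial_r^2f_B(t,y)\,dy$, and mollify $\partial_r^2f_B$ in $y$.

To pass to the limit we use two facts.

* If $G_n\to0$ in $L^2(dz)$, then $\int_s^T|G_n(t,X_t)|1_{\{X_t\ne0\}}dt\to0$ in probability.
* If $\phi_n\to0$ in $H^{1/4}(s,T)$, then $\int_s^T|\tilde\phi_n|\,d\ell\to0$ in probability.

For $b=0$ and $\rho=1$ they follow from Lemma 5(a), and from Lemma 4 with (P2). The reductions of §2.3 preserve them, because they leave $\ell$ unchanged, change $dz$ by a bounded factor, and replace the probability measure by a locally equivalent one. The same estimates show that the integrals in (4) are well defined.

By the first fact the drift terms converge. Applied to $G_n=|\partial_r(f^n-f)|^21_{\{r<m\}}$, it shows with (12) that the stochastic integrals converge. By the second fact, $\int Df^n\,d\ell\to\int Df\,d\ell$. The remaining term equals $\int\partial_tf^n(u,0)1_{\{X_u=0\}}du$ by (2), and it converges because $f^n(\cdot,0)\to g$ in $W^{1,1}$.

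Finally, along a subsequence, $f^n_\theta\to f_\theta$ uniformly for all $\theta$ outside a $\bar\nu$-null set. Almost surely $X$ never enters the rays of that set (Section 3), so the left side of (4) converges too. Letting $m\to\infty$ completes the proof. ∎
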